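# A short proof of the sharp-interface limit for a non-local phase-transition model with surfactant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese and Heilmann computed the Γ-limit of a non-local van der Waals–Cahn–Hilliard energy coupled to a surfactant. We give a short proof of their theorem in full generality. Both Γ-inequalities follow from one pasting inequality and one covering of the interface by cubes. The only outside results used are textbook facts about measures and BV functions.

## 1. The theorem

Let $N\ge1$ and let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary. Let $W:\mathbb R\to[0,\infty)$ be continuous and vanish exactly at $\pm1$. Let $J\ge0$ be even, with
$$0<\int_{\mathbb R^N}J(h)(1+|h|)\,dh<\infty ,$$
and put $J_\varepsilon(h)=\varepsilon^{-N}J(h/\varepsilon)$. For $A\subset\mathbb R^N$, $v:A\to\mathbb R$ and $x\in A$, define
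$$I^A_\varepsilon v(x)=\frac1\varepsilon\int_AJ_\varepsilon(y-x)\,|v(y)-v(x)|\,dy,$$
$$e^A_\varepsilon v(x)=\frac1\varepsilon W(v(x))+\frac1\varepsilon\int_AJ_\varepsilon(y-x)\,|v(y)-v(x)|^2\,dy .$$
We omit the superscript when $A=\mathbb R^N$. The energy of a phase field $u\in L^1(\Omega)$ and a surfactant density $0\le\rho\in L^1(\Omega)$ is
$$F_\varepsilon(u,\rho)=\int_\Omega \Big[e^\Omega_\varepsilon u+\varepsilon\,(I^\Omega_\varepsilon u-\rho)^2\Big]dx .$$
We identify $\rho$ with $\rho\,dx$ in the space $\mathcal M(\Omega)$ of finite positive Radon measures. On measures without a density, $F_\varepsilon=+\infty$.

Fix $\nu\in S^{N-1}$ and $\gamma\ge0$. Let $B\subset\nu^\perp$ be any $(N-1)$-dimensional cube centred at $0$, let $\ell$ be its side, and let $T=B+\mathbb R\nu$. A *$(\nu,\gamma)$-profile* with period strip $T$ is a pair $v:\mathbb R^N\to[-1,1]$, $\rho:\mathbb R^N\to[0,\infty)$, invariant under translation by the edge vectors of $B$, such that
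$$v(x)\to\pm1\ \text{ as }x\cdot\nu\to\pm\infty,\qquad \int_T\rho\le\gamma\,\ell^{N-1}.$$
The surface tension is the following infimum over all $B$ and all such profiles:
$$\sigma(\nu,\gamma)=\inf\ \ell^{1-N}\int_T\big[e_1v+(I_1v-\rho)^2\big]dx .$$

For $u\in BV(\Omega;\{\pm1\})$, let $S_u$ be the jump set, $\nu_u$ the normal pointing into $\{u=1\}$, and $\lambda=\mathcal H^{N-1}\llcorner S_u=\frac12|Du|$. For $\mu\in\mathcal M(\Omega)$ put
$$F(u,\mu)=\int\sigma\Big(\nu_u,\frac{d\mu}{d\lambda}\Big)\,d\lambda ,$$
where $d\mu/d\lambda$ is the density of the absolutely continuous part of $\mu$. For all other $u\in L^1(\Omega)$, put $F(u,\mu)=+\infty$.

**Theorem** (Cicalese–Heilmann [CH, Theorem 2.2]). *As $\varepsilon\to0$, $F_\varepsilon$ Γ-converges to $F$ with respect to $L^1$ convergence of $u$ and weak-$*$ convergence of $\mu$. More precisely, the following hold along every sequence $\varepsilon\to0$.*

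*(i) If $u_\varepsilon\to u$ in $L^1(\Omega)$ and $\int\psi\rho_\varepsilon\to\int\psi\,d\mu$ for all $\psi\in C_c(\Omega)$, then $\liminf F_\varepsilon(u_\varepsilon,\rho_\varepsilon)\ge F(u,\mu)$.*

*(ii) If $u\in BV(\Omega;\{\pm1\})$ and $\mu\in\mathcal M(\Omega)$, there are $u_\varepsilon\to u$ in $L^1(\Omega)$ and $\rho_\varepsilon\ge 0$ such that $\int\psi\rho_\varepsilon\to\int\psi\,d\mu$ for all $\psi\in C(\overline\Omega)$ and $\limsup F_\varepsilon(u_\varepsilon,\rho_\varepsilon)\le F(u,\mu)$.*

The condition $J\not\equiv0$ is implicit in [CH], since otherwise $F_\varepsilon(u,0)=0$ for every $\pm1$-valued $u$. The linear growth of $W$ assumed there is not needed.

### Previous work

Alberti and Bellettini [AB] found the Γ-limit without surfactant. Fonseca, Morini and Slastikov [FMS] treated the local model with surfactant. Related recent results concern singular kernels without surfactant [C], a different surfactant energy with the critical $H^{1/2}$ kernel [FH], and finite-valued order parameters [AFL]. To my knowledge, the proof in [CH] is the only previous proof of the theorem above.

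That proof imports from [AB] a compactness theorem and the theory of $\varepsilon$-traces. Its lower bound is a blow-up on cubes whose boundaries are selected to have convergent traces. Its upper bound has three stages:

1. a construction for polyhedral interfaces;
2. a passage to general interfaces, using polyhedral approximation, upper semicontinuity of $\sigma$ and Reshetnyak's theorem;
3. a passage to general measures.

### What is new

The contribution of this paper is the proof, which rests on three observations.

- Replacing $(I_\varepsilon u-\rho)^2$ by $(I_\varepsilon u-\rho)_+^2$ does not change $\sigma$, and the resulting energy density is monotone and Lipschitz.
- Two phase fields can then be pasted together at fixed $\varepsilon$, at a cost controlled by their $L^1$ distance (Lemma 1). This replaces the trace theory.
- A sharp interface costs at most a constant times its area. So we may paste nearly optimal profiles directly into an arbitrary BV function and leave the rest of its interface sharp. The cubes used for this also give the lower bound.

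No traces, polyhedral approximation or Reshetnyak theorem are needed, and the upper bound is a single construction for general $(u,\mu)$. The compactness theorem of [AB] is a separate statement, which we neither use nor reprove. Along the way we show that $\sigma$ is jointly continuous.

Several ingredients have precedents. Choosing a cut by averaging goes back to De Giorgi; for non-local versions see [AB] and the gluing lemma in [ADM]. Periodic extension and rounding to $\pm1$ are used in [AB], and truncation of $\rho$ in [CH]. Pasting almost minimizers on a Vitali covering is an idea of the global method of [BFM]. The duality argument in Section 6 follows [BBM].

## 2. Conventions and textbook facts

All sets and functions are measurable, and $\operatorname{sign}0=1$. Constants $C$ depend only on $N,J,W$, and from Section 5 on also on $\lambda(\Omega)$ and $\mu(\Omega)$. Unless stated otherwise, limits and $o(1)$ refer to $\varepsilon\to0$ with everything else fixed. Throughout, $\eta\in(0,\frac12)$.

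A *cube* $Q$ is closed, and comes with a centre $a$, a side $r$ and a chosen unit normal $\nu$ to one of its faces. We associate with it:

- the step function $s_Q(x)=\operatorname{sign}((x-a)\cdot\nu)$;
- the concentric parallel cube $Q'$ of side $(1-\eta)r$;
- a cut-off $\varphi_Q\in C^1_c(\operatorname{int}Q;[0,1])$, equal to $1$ near $Q'$, with $|\nabla\varphi_Q|\le C/(\eta r)$.

We use the following facts for $u\in BV(\Omega;\{\pm1\})$.

**(T1) Blow-up** [AFP, Theorems 3.59 and 3.61]. For $\lambda$-a.e. $a$, the cubes with centre $a$ and normal $\nu_u(a)$ satisfy $r^{-N}\int_Q|u-s_Q|\to0$ and $r^{1-N}\lambda(Q)\to1$ as $r\to0$.

**(T2) Differentiation** [AFP, Theorem 2.22 and Corollary 2.23]. If $m\in\mathcal M(\Omega)$, then for $\lambda$-a.e. $a$ we have $\big|m-\frac{dm}{d\lambda}(a)\lambda\big|(B_r(a))=o\big(\lambda(B_r(a))\big)$ as $r\to0$.

**(T3) Vitali's theorem** [F, Theorem 1.10]. Suppose each point of a Borel set $E\subset S_u$ lies in arbitrarily small members of a family of cubes. Then some countable disjoint subfamily either covers $\mathcal H^{N-1}$-almost all of $E$ or has $\sum r_i^{N-1}=\infty$. (For $N=1$ this is trivial, as $S_u$ is finite.)

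**(T4) Extension and translation.** The function $u$ has an extension in $BV(\mathbb R^N;[-1,1])$ with $|Du|(\partial\Omega)=0$ ([AFP, Proposition 3.21], followed by truncation). For compact $K$ and $\xi\in\mathbb R^N$, it satisfies
$$\int_K|u(x+\xi)-u(x)|\,dx\le|\xi|\,|Du|\big(K+\overline B_{|\xi|}\big).$$
This inequality is immediate for smooth functions and follows in general by mollification.

## 3. The one-sided energy and the pasting inequality

For $\rho\ge0$ define
$$g^A_\varepsilon(v,\rho)=e^A_\varepsilon v+\varepsilon\,(I^A_\varepsilon v-\rho)_+^2 .$$
This density does not increase when $A$ shrinks or when $v$ is truncated to $[-1,1]$.

Let $v,w:\mathbb R^N\to[-1,1]$ and $\rho,\rho'\ge0$. At every point $x$ where $v(x)=w(x)$,
$$|g_\varepsilon(v,\rho)(x)-g_\varepsilon(w,\rho')(x)|\le C|\rho(x)-\rho'(x)|+\frac C\varepsilon\int J_\varepsilon(y-x)\,|v(y)-w(y)|\,dy. \tag{1}$$
Indeed, the $W$-terms cancel. For the other two terms use $|p^2-q^2|=(p+q)|p-q|$ for $p,q\ge0$, with the bounds $|v(y)-v(x)|\le2$ and $\varepsilon(I_\varepsilon v-\rho)_+\le2\|J\|_{L^1}$ and their analogues for $(w,\rho')$.

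We record two special cases. Taking for $w$ the constant $v(x)$ gives
$$g_\varepsilon(v,\rho)(x)\le C\,I_\varepsilon v(x)\qquad\text{if }v(x)=\pm1. \tag{2}$$
Now let $\operatorname{dist}(x,\mathbb R^N\setminus A)\ge\delta>0$. Taking $w=v$ on $A$ and $w=v(x)$ elsewhere gives
$$g_\varepsilon(v,\rho)(x)\le g^A_\varepsilon(v,\rho)(x)+\frac C\delta\int_{|h|\ge\delta/\varepsilon}J(h)|h|\,dh . \tag{3}$$
The last term is $o(1)$, uniformly in $x$, $v$ and $\rho$.

**Lemma 1 (pasting).** *Let $v,w:\mathbb R^N\to[-1,1]$, $\rho\ge0$ and $\varphi:\mathbb R^N\to[0,1]$. Suppose either that $v=w$ outside a set $X$, or that $v,w,\rho,\varphi$ are periodic with a common period strip $X$. Then for some $t\in(0,1)$, the function $z$ equal to $v$ on $\{\varphi>t\}$ and to $w$ elsewhere satisfies*
$$\int_Xg_\varepsilon(z,\rho)\le\int_X\varphi\,g_\varepsilon(v,\rho)+\int_X(1-\varphi)\,g_\varepsilon(w,\rho)+C\int_X|v-w|\,I_\varepsilon\varphi . \tag{4}$$

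*Proof.* Let $\chi_t=\mathbf 1_{\{\varphi>t\}}$ and $z_t=\chi_tv+(1-\chi_t)w$. Given $x$, compare $z_t$ with $v$ if $\chi_t(x)=1$, and with $w$ otherwise. The two functions compared agree at $x$, and at $y$ they differ by $|\chi_t(y)-\chi_t(x)|\,|v-w|(y)$. By (1),
$$g_\varepsilon(z_t,\rho)(x)\le\big[\chi_t\,g_\varepsilon(v,\rho)+(1-\chi_t)\,g_\varepsilon(w,\rho)\big](x)+\frac C\varepsilon\int J_\varepsilon(y-x)\,|\chi_t(y)-\chi_t(x)|\,|v-w|(y)\,dy .$$
Integrate over $t\in(0,1)$ and $x\in X$, using
$$\int_0^1\chi_t\,dt=\varphi,\qquad \int_0^1|\chi_t(y)-\chi_t(x)|\,dt=|\varphi(y)-\varphi(x)| .$$
The bracket gives the first two terms on the right of (4). The last term becomes
$$\frac C\varepsilon\int J(h)\int_{X+\varepsilon h}|\varphi(y)-\varphi(y-\varepsilon h)|\,|v-w|(y)\,dy\,dh .$$
Under either hypothesis, replacing $X+\varepsilon h$ by $X$ does not decrease the inner integral. Since $J$ is even, (4) holds on average over $t$, hence for some $t$. ∎

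**First properties of $\sigma$.** For every $\varepsilon>0$,
$$\sigma(\nu,\gamma)=\inf\Big\{\ell^{1-N}\int_Tg_\varepsilon(v,\rho)\ :\ (v,\rho)\text{ is a }(\nu,\gamma)\text{-profile}\Big\}. \tag{5}$$
For $\varepsilon=1$, the inequality "$\ge$" is clear, and "$\le$" follows by replacing $\rho$ with $\min(\rho,I_1v)$. For general $\varepsilon$, use the rescaling
$$v_\varepsilon(x)=v(x/\varepsilon),\qquad\rho_\varepsilon(x)=\varepsilon^{-1}\rho(x/\varepsilon). \tag{6}$$
It is a bijection of the set of $(\nu,\gamma)$-profiles, and it changes the period $\ell$ to $\varepsilon\ell$. It preserves energy per unit area because $g_\varepsilon(v_\varepsilon,\rho_\varepsilon)(x)=\varepsilon^{-1}g_1(v,\rho)(x/\varepsilon)$.

For the step $s(x)=\operatorname{sign}(x\cdot\nu)$, put $k(t)=\int J(h)\,|\operatorname{sign}(t+h\cdot\nu)-\operatorname{sign}t|\,dh$. Then
$$I_\varepsilon s(x)=\frac1\varepsilon\,k\Big(\frac{x\cdot\nu}\varepsilon\Big),\qquad\int_{\mathbb R}k=2\int J(h)|h\cdot\nu|\,dh\le C. \tag{7}$$
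We also have
$$0\le\sigma\le C,\qquad 0\le\sigma(\nu,\gamma)-\sigma(\nu,\gamma')\le C(\gamma'-\gamma)\quad\text{for }\gamma<\gamma'. \tag{8}$$
For the first bound, test (5) with $(s,0)$ and use (2) and (7). For the second, monotonicity is clear. If $(v,\rho)$ is a $(\nu,\gamma')$-profile, then $(v,\frac\gamma{\gamma'}\rho)$ is a $(\nu,\gamma)$-profile, and by (1) its energy per unit area is larger by at most $C(\gamma'-\gamma)$.

## 4. One cube

**Lemma 2.** *Let $Q$ be a cube with side $r$ and normal $\nu$, and let $\gamma\ge0$. Consider families $v_\varepsilon:Q\to[-1,1]$ and $\rho_\varepsilon:Q\to[0,\infty)$ with $\limsup\int_Q\rho_\varepsilon\le\gamma r^{N-1}$.*

*(a) There is such a family with $v_\varepsilon\to s_Q$ in $L^1(Q)$ and*
$$\limsup\int_Qg^Q_\varepsilon(v_\varepsilon,\rho_\varepsilon)\le(\sigma(\nu,\gamma)+\eta)\,r^{N-1}.$$

*(b) Every such family with $\limsup\int_Q|v_\varepsilon-s_Q|\le\eta^2r^N$ satisfies*
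$$\liminf\int_Qg^Q_\varepsilon(v_\varepsilon,\rho_\varepsilon)\ge(\sigma(\nu,\gamma)-C\eta)\,r^{N-1}.$$

*Proof.* We may centre $Q$ at $0$. Write $s=s_Q$ and $\varphi=\varphi_Q$.

(a) Take a profile, of period $\ell$, that is within $\eta$ of the infimum (5) for $\varepsilon=1$. Rescale it by (6). Then $v_\varepsilon\to s$ in $L^1(Q)$ by dominated convergence. The cube $Q$ is covered by $(1+o(1))(r/(\varepsilon\ell))^{N-1}$ period strips. Each carries mass at most $\gamma(\varepsilon\ell)^{N-1}$ and energy at most $(\sigma(\nu,\gamma)+\eta)(\varepsilon\ell)^{N-1}$. Since $g^Q_\varepsilon\le g_\varepsilon$, the claim follows.

(b) Let $T=Q+\mathbb R\nu$. On $T\setminus Q$ put $v_\varepsilon=s$ and $\rho_\varepsilon=\varphi=0$, and then extend all three functions periodically. Apply Lemma 1 with $v=v_\varepsilon$, $w=s$ and $X=T$, obtaining $z_\varepsilon$.

The function $z_\varepsilon$ is periodic and equals $s$ where $|x\cdot\nu|>r/2$. So $(z_\varepsilon,\rho_\varepsilon)$ is a $(\nu,\gamma+\eta)$-profile for small $\varepsilon$. By (5) and (8), the left side of (4) is then at least $(\sigma(\nu,\gamma)-C\eta)r^{N-1}$.

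We bound the three terms on the right. By (3),
$$\int_T\varphi\,g_\varepsilon(v_\varepsilon,\rho_\varepsilon)\le\int_Qg^Q_\varepsilon(v_\varepsilon,\rho_\varepsilon)+o(1).$$
By (2) and (7),
$$\limsup\int_T(1-\varphi)\,g_\varepsilon(s,\rho_\varepsilon)\le C\int_{Q\cap\nu^\perp}(1-\varphi)\,d\mathcal H^{N-1}\le C\eta\,r^{N-1}.$$
Finally, $I_\varepsilon\varphi\le C\|\nabla\varphi\|_\infty\le C/(\eta r)$, so
$$\limsup\int_T|v_\varepsilon-s|\,I_\varepsilon\varphi\le C\eta\,r^{N-1}.$$
Inserting these bounds in (4) proves (b). ∎

**Corollary.** *The function $\sigma$ is continuous. In particular, the integrand defining $F$ is measurable.*

*Proof.* Let $Q$ have side $1+\eta$ and normal $\nu$. If $|\tilde\nu-\nu|$ is small enough in terms of $\eta$, there is a concentric unit cube $\tilde Q\subset Q$ with normal $\tilde\nu$ and $\int_{\tilde Q}|s_Q-s_{\tilde Q}|\le\eta^2$. Apply (b) on $\tilde Q$ to the family given by (a) on $Q$. With $\kappa=(1+\eta)^{N-1}$, this yields
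$$\sigma(\tilde\nu,\kappa\gamma)-C\eta\le\kappa\,(\sigma(\nu,\gamma)+\eta).$$
By (8), $\sigma(\tilde\nu,\gamma)\le\sigma(\nu,\gamma)+C(1+\gamma)\eta$. Exchanging $\nu$ and $\tilde\nu$ gives continuity in $\nu$, and (8) then gives joint continuity. ∎

## 5. One covering

The next lemma approximates $F(u,\mu)$ by a Riemann sum.

**Lemma 3.** *Let $u\in BV(\Omega;\{\pm1\})$ and $\mu\in\mathcal M(\Omega)$. There are finitely many disjoint cubes $Q_i\subset\Omega$, with sides $r_i\le\eta$ and normals $\nu_i$, such that*
$$\int_{Q_i}|u-s_{Q_i}|\le\eta^2r_i^N,\qquad\sum_ir_i^{N-1}\le C,\qquad\lambda\Big(\Omega\setminus\bigcup_iQ_i'\Big)\le C\eta, \tag{9}$$
*and, with $\gamma_i=r_i^{1-N}\mu(Q_i)$,*
$$\Big|F(u,\mu)-\sum_i\sigma(\nu_i,\gamma_i)\,r_i^{N-1}\Big|\le C\eta. \tag{10}$$

*Proof.* Let $f=\sigma(\nu_u,d\mu/d\lambda)$, a bounded function. Apply (T1), and apply (T2) to $m=\mu$ and $m=f\lambda$ on the balls $B_{\sqrt N r}(a)\supset Q$. For $\lambda$-a.e. $a$, the cubes with centre $a$ and normal $\nu=\nu_u(a)$ then satisfy
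$$r^{1-N}\mu(Q)\to\frac{d\mu}{d\lambda}(a),\qquad r^{1-N}\int_Qf\,d\lambda\to f(a)\qquad\text{as }r\to0.$$
By (T1) and (8), all sufficiently small such cubes lie in $\Omega$, have $r\le\eta$, and satisfy
$$\int_Q|u-s_Q|\le\eta^2r^N,\qquad r^{N-1}\le2\lambda(Q),\qquad\lambda(Q\setminus Q')\le N\eta\,r^{N-1},$$
$$\Big|\int_Qf\,d\lambda-\sigma\big(\nu,r^{1-N}\mu(Q)\big)\,r^{N-1}\Big|\le\eta\,r^{N-1}.$$
Any disjoint family of these cubes has $\sum r_i^{N-1}\le2\lambda(\Omega)$. So by (T3), some countable disjoint family covers $\lambda$-almost all of $\Omega$. Keep finitely many of its cubes, leaving uncovered a set of $\lambda$-measure at most $\eta$. Summing the inequalities above gives (9) and (10). ∎

## 6. Proof of the lower bound (i)

We may assume that the lower limit is finite. Passing to a subsequence that realizes it, we may also assume $F_\varepsilon(u_\varepsilon,\rho_\varepsilon)\le M<\infty$.

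**The limit belongs to $BV(\Omega;\{\pm1\})$.** Since $\int_\Omega W(u_\varepsilon)\le M\varepsilon$, Fatou's lemma gives $u=\pm1$ a.e. Put $w_\varepsilon=\operatorname{sign}u_\varepsilon$. Then $|w_\varepsilon-u|\le2|u_\varepsilon-u|$, so $w_\varepsilon\to u$ in $L^1(\Omega)$.

If $p,q\in\mathbb R$ have different signs, then
$$W(p)+(p-q)^2\ge\min_{t\in\mathbb R}\,\big(W(t)+t^2\big)>0 .$$
Hence $|\operatorname{sign}p-\operatorname{sign}q|\le C\big(W(p)+(p-q)^2\big)$ for all $p,q$, and therefore $\int_\Omega I^\Omega_\varepsilon w_\varepsilon\le CM$.

Let $\psi\in C^1_c(\Omega)$ with $|\psi|\le1$, and let $h\in\mathbb R^N$. Moving the difference quotient from $\psi$ to $w_\varepsilon$ gives
$$\Big|h\cdot\int_\Omega u\nabla\psi\Big|=\lim\Big|\int_\Omega w_\varepsilon(x)\,\frac{\psi(x)-\psi(x-\varepsilon h)}\varepsilon\,dx\Big|\le\liminf\int_{\Omega\cap(\Omega-\varepsilon h)}\frac{|w_\varepsilon(x+\varepsilon h)-w_\varepsilon(x)|}\varepsilon\,dx .$$
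Multiply by $J(h)$ and integrate. By Fatou's lemma,
$$\int J(h)\,\Big|h\cdot\int_\Omega u\nabla\psi\Big|\,dh\le CM .$$
Since $J>0$ on a set of positive measure, $\xi\mapsto\int J(h)|h\cdot\xi|\,dh$ is a norm on $\mathbb R^N$. Thus $|\int_\Omega u\nabla\psi|\le CM$ for all such $\psi$, which means that $u\in BV(\Omega)$.

**The inequality.** Let $v_\varepsilon$ be $u_\varepsilon$ truncated to $[-1,1]$, so that $v_\varepsilon\to u$ in $L^1(\Omega)$. Take the cubes of Lemma 3. They are compact, so
$$\limsup\int_{Q_i}\rho_\varepsilon\le\mu(Q_i)=\gamma_ir_i^{N-1}.$$
By (9), Lemma 2(b) applies in each cube. The monotonicity of $g$, together with (9) and (10), gives
$$\liminf F_\varepsilon(u_\varepsilon,\rho_\varepsilon)\ge\sum_i\liminf\int_{Q_i}g^{Q_i}_\varepsilon(v_\varepsilon,\rho_\varepsilon)\ge\sum_i\big(\sigma(\nu_i,\gamma_i)-C\eta\big)r_i^{N-1}\ge F(u,\mu)-C\eta .$$
Let $\eta\to0$. ∎

## 7. Proof of the upper bound (ii)

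For $m,m'\in\mathcal M(\Omega)$, let $d(m,m')$ be the supremum of $\int\psi\,d(m-m')$ over all $1$-Lipschitz $\psi:\mathbb R^N\to[-1,1]$. Convergence in $d$ implies convergence of the masses and, by density, convergence against every $\psi\in C(\overline\Omega)$. It therefore suffices to show that
$$\Delta_\varepsilon:=\inf_{z,\rho}\Big\{\|z-u\|_{L^1(\Omega)}+d(\rho,\mu)+\big(F_\varepsilon(z,\rho)-F(u,\mu)\big)_+\Big\}$$
tends to $0$. We fix $\eta$ and prove that $\limsup\Delta_\varepsilon\le C\eta$.

**The phase field.** Extend $u$ as in (T4), and take the cubes of Lemma 3. On each $Q_i$, let $(v_\varepsilon,\rho_\varepsilon)$ be the family given by Lemma 2(a) with $\gamma=\gamma_i$. Outside the cubes put $(v_\varepsilon,\rho_\varepsilon)=(u,0)$. Apply Lemma 1 with
$$v=v_\varepsilon,\qquad w=u,\qquad\varphi=\sum_i\varphi_{Q_i},\qquad X=\Omega,$$
obtaining $z_\varepsilon$. Since $|z_\varepsilon-u|\le|v_\varepsilon-u|$, (9) gives
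$$\limsup\|z_\varepsilon-u\|_{L^1(\Omega)}\le C\eta. \tag{11}$$

Again we bound the three terms on the right of (4). By (3), Lemma 2(a), (9) and (10),
$$\limsup\int_\Omega\varphi\,g_\varepsilon(v_\varepsilon,\rho_\varepsilon)\le\sum_i\big(\sigma(\nu_i,\gamma_i)+\eta\big)r_i^{N-1}\le F(u,\mu)+C\eta .$$

The compact set $K=\overline\Omega\cap\operatorname{supp}(1-\varphi)$ misses every $Q_i'$. So $|Du|(K)\le C\eta$, by (9) and $|Du|(\partial\Omega)=0$. By (2), (T4) and dominated convergence,
$$\limsup\int_\Omega(1-\varphi)\,g_\varepsilon(u,\rho_\varepsilon)\le C\lim\int J(h)|h|\,|Du|\big(K+\overline B_{\varepsilon|h|}\big)\,dh\le C\eta .$$

Finally, $I_\varepsilon\varphi$ is bounded uniformly in $\varepsilon$ and converges pointwise to $\int J(h)|h\cdot\nabla\varphi|\,dh\le C|\nabla\varphi|$. Hence, by (9),
$$\limsup\int_\Omega|v_\varepsilon-u|\,I_\varepsilon\varphi\le\sum_i\frac C{\eta r_i}\int_{Q_i}|s_{Q_i}-u|\le C\eta .$$

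Since $g^\Omega_\varepsilon\le g_\varepsilon$, these three bounds give
$$\limsup\int_\Omega g^\Omega_\varepsilon(z_\varepsilon,\rho_\varepsilon)\le F(u,\mu)+C\eta. \tag{12}$$

**The surfactant.** Complete the cubes $Q_i$ to a finite partition of $\Omega$ into Borel sets $P$ of positive volume and diameter at most $\sqrt N\eta$. For instance, cut the open set $\Omega\setminus\bigcup Q_i$ by a half-open grid of mesh $\eta$. Discard the surfactant in excess of $I^\Omega_\varepsilon z_\varepsilon$, and spread the missing mass evenly over each $P$:
$$\tilde\rho_\varepsilon=\min(\rho_\varepsilon,I^\Omega_\varepsilon z_\varepsilon),\qquad b_\varepsilon=\sum_P\Big(\mu(P)-\int_P\tilde\rho_\varepsilon\Big)_+\frac{\mathbf 1_P}{|P|},\qquad\hat\rho_\varepsilon=\tilde\rho_\varepsilon+b_\varepsilon .$$
By construction, $\limsup\int_P\tilde\rho_\varepsilon\le\mu(P)$ for every $P$. Hence $\int_P\hat\rho_\varepsilon\to\mu(P)$, and so
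$$\limsup d(\hat\rho_\varepsilon,\mu)\le\sqrt N\,\eta\,\mu(\Omega). \tag{13}$$

Moreover, $I^\Omega_\varepsilon z_\varepsilon-\hat\rho_\varepsilon=(I^\Omega_\varepsilon z_\varepsilon-\rho_\varepsilon)_+-b_\varepsilon$. Since $(p-q)^2\le p^2+q^2$ for $p,q\ge0$,
$$F_\varepsilon(z_\varepsilon,\hat\rho_\varepsilon)\le\int_\Omega g^\Omega_\varepsilon(z_\varepsilon,\rho_\varepsilon)+\varepsilon\int_\Omega b_\varepsilon^2 . \tag{14}$$
The last term tends to $0$, because $b_\varepsilon\le\max_P\mu(P)/|P|$ for every $\varepsilon$.

By (11)–(14), $\limsup\Delta_\varepsilon\le C\eta$. Since $\eta$ is arbitrary, this proves (ii) and completes the proof of the theorem. ∎
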